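\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\fp}{\mathop{\rm fp}\nolimits}

\begin{document}
\title{Three Loop Regge Trajectory of the Effective String}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We calculate the leading Regge trajectory of the open effective string in $D$ spacetime dimensions through three loops, two orders beyond the known intercept. Apart from terms generated by couplings at the ends of the string, a meson of large spin $J$ made of massless scalar quarks has
$$E^2/2\pi\sigma=J-1+(D-3)(26-D)^2/(22680\,J^2).$$
The two loop term vanishes, and none of the higher curvature couplings of the flux tube enters at these orders. For $D=3$ and $D=26$ the three loop term vanishes as well. For $D=4$ its coefficient is $121/5670$. We also obtain the terms generated by the end couplings, through order $1/J^2$ for massless quarks and through order $1/J$ for massive quarks.
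\end{abstract}

\section{The Rotating Flux Tube}

A dual superconductor squeezes the color electric field of a quark and an antiquark into a tube of tension $\sigma$~\cite{Nambu,Mandelstam}. When the pair carries a large angular momentum $J$ the tube is much longer than it is wide, and its internal structure matters only through the couplings of an effective string theory. The lightest state of spin $J$ is a straight rotating string with $\alpha'E^2=J$, where $\alpha'=1/2\pi\sigma$. Each loop of string fluctuations corrects this relation by a further power of $1/J$.

Baker and Steinke~\cite{BS} summed the zero point energies of the fluctuations for massless scalar quarks. They obtained $J=\alpha'E^2+(D-2)/24$, an intercept of $1/12$ for $D=4$. Hellerman and Swanson~\cite{HS} showed that the Polchinski--Strominger (PS) interaction~\cite{PS}, which is also of one loop order, adds $(26-D)/24$, so that the intercept is $1$ in every dimension. The same value follows from a string with massive ends~\cite{SW}. The ends also generate fractional powers of $J$~\cite{HS,HS2}. The most complete expansion known to us, given by Cuomo, Dubovsky, Hern\'andez-Chifflet, Monin and Zare~\cite{CDHMZ}, is
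\begin{equation}
\alpha'E^2=J+c_1J^{1/4}-1+c_2J^{-1/4}+\tfrac{3}{16}c_1^2J^{-1/2}+\dots ,
\label{known}
\end{equation}
where $c_1$ and $c_2$ are couplings at the ends and $c_1$ measures the quark masses. We know of no calculation beyond one loop. It has been expected~\cite{HMMS} that at the next order, $1/J$ in $E^2$, the spectrum depends on the coefficient of the curvature squared term in the action, and hence on the underlying field theory.

We will find that on the leading trajectory this does not happen. The bulk of the string contributes nothing at order $1/J$, and at order $1/J^2$ it contributes a number which depends only on $D$. We work in the perturbation expansion of the effective string theory. We assume that the quarks have no spin, that the string does not break, that its transverse displacements are its only massless modes, and that parity and time reversal are conserved.

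\section{The Effective Action and its Expansion}

We use the covariant form of the theory~\cite{PS,HMMS}. The world sheet is the strip $0\le\xi\le\pi$ with time $\tau$, and $u=\tau+\xi$, $v=\tau-\xi$. Dots and primes on fields denote $\partial_\tau$ and $\partial_\xi$, and the spacetime signature is $(-,+,\dots,+)$. The coordinates $X^\mu$ obey Neumann conditions, and
\begin{equation}
{\cal L}=\frac{1}{\pi\alpha'}\,\partial_uX\cdot\partial_vX+\frac{2\beta}{\pi}\,\partial_u\varphi\,\partial_v\varphi+\dots,
\qquad e^{2\varphi}\equiv\Omega=-2\,\partial_uX\cdot\partial_vX,\qquad \beta=\frac{26-D}{12}.
\label{action}
\end{equation}
The second term is the PS interaction. We take the classification of the remaining terms from earlier work:
\begin{enumerate}
\item The bulk terms~\cite{HMMS} are polynomials in scalar products of derivatives of $X$, divided by powers of $\Omega$. Apart from the Euler density, they are homogeneous in $X$ of degree $-2,-4,\dots$. The curvature squared term has degree $-2$. The counterterms which maintain Weyl invariance have the same form, except that a logarithmic divergence brings in a factor $\varphi$. We will meet one such divergence.
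\item The boundary terms~\cite{HS2} are $I_{22}^{(1-w)/4}\prod_iI_{m_in_i}$, where $I_{mn}=\partial_\tau^mX\cdot\partial_\tau^nX$, $w=\sum_i(m_i+n_i)$, and $I_{11}$ can be eliminated. The largest is the quark mass term $I_{22}^{1/4}$. Time reversal makes $w$ even. Since $I_{mn}\sim J$, these terms are of order $J^{(3-2k)/4}$ with $k=1,2,\dots$, which is always an odd power of $J^{1/4}$.
\end{enumerate}
By massless quarks we mean, as in Ref.~\cite{HS}, that the renormalized coefficient of $I_{22}^{1/4}$ vanishes at both ends.

Let $H$ be the oscillator level minus the angular momentum in the $12$ plane. It is the free Hamiltonian in the rotating frame. For each $J$ there is a single state with $H=0$, containing $J$ quanta of the lowest mode. This state satisfies the Virasoro conditions because it is unique~\cite{HS}, and $L_0=1$ gives
\begin{equation}
\alpha'E^2=J-\frac{D-2}{24}+\Delta ,
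\label{shell}
\end{equation}
where $\Delta$ is the shift of its world sheet energy produced by the interactions.

We calculate $\Delta$ by expanding about the coherent state
\begin{equation}
X^0=p\tau,\qquad X^1+iX^2=A\cos\xi\;e^{i\tau},\qquad p=2\alpha'E,\qquad A^2=4\alpha'J ,
\label{background}
\end{equation}
using the free contraction
\begin{equation}
\langle\partial_uX^\mu(u)\,\partial_uX^\nu(\tilde u)\rangle=-\frac{\alpha'\eta^{\mu\nu}}{4\,[1-\cos(u-\tilde u)]}\,.
\label{contraction}
\end{equation}
The same formula holds for $\partial_vX(v)$, with $v$ in place of $u$ or $\tilde u$. The classical constraint is $A=p$, but we keep $A$ free and expand in $A^2-p^2$. The coherent state gives the Poisson average $\Delta+\frac12J\partial_J^2\Delta+\dots$ at fixed $p$. We will find that the bulk terms of order $J^0$ and $J^{-1}$ are independent of $A$ and $p$. Neither the average nor the departure of $A$ from $p$ then affects the bulk terms through order $J^{-2}$.

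A vertex of degree $-2n$ is of order $J^{-n}$, and each contraction costs a factor $\alpha'/p^2\sim1/J$. Through order $J^{-2}$ the connected bulk diagrams are therefore:
\begin{enumerate}
\item[(a)] one vertex, with at most two self-contractions;
\item[(b)] two vertices joined by one line, with at most one self-contraction;
\item[(c)] a chain of three PS vertices;
\item[(d)] two PS vertices joined by two lines.
\end{enumerate}

These diagrams diverge at the ends, where $\Omega=p^2\sin^2\xi$ vanishes. We regulate them by extending the fields to even functions on the circle $-\pi<\xi\le\pi$. We define the singular coefficient functions in each vertex as Hadamard finite parts, and multiply their $n$th Fourier components by $\chi(\epsilon n)$. Here $\chi$ is smooth, even, of compact support, and equal to $1$ near the origin. This smoothing commutes with differentiation. It alters a vertex only in layers of width $\epsilon$ at the ends, up to tails smaller than any power of $\epsilon$.

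The integrands are even about each end, so the layers contribute only odd powers of $\epsilon$. The world sheet curvature reaches $1/\alpha'$ at $\epsilon\sim J^{-1/4}$. The layer contributions are thus odd powers of $J^{1/4}$, and are absorbed in the boundary couplings~\cite{HS,HS2,CDHMZ}. What remains is the finite part, denoted $\fp$. It cannot be changed by a boundary counterterm, because no boundary term is an integer power of $J$.

The finite parts are evaluated with a single formula. Put $x=\cot\xi$. For any polynomial $Q$,
\begin{equation}
\frac1\pi\fp\int_0^\pi Q(x)\,d\xi=\frac{Q(i)+Q(-i)}{2}\,.
\label{fp}
\end{equation}
To see this, write $Q=(1+x^2)\,q(x)+r_0+r_1x$. Since $dx=-(1+x^2)d\xi$, the integral of the first term from $\epsilon$ to $\pi-\epsilon$ is an odd polynomial in $\cot\epsilon$, which has no term of order $\epsilon^0$. The last term integrates to zero, and $r_0$ is the right side of (\ref{fp}).

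We call a function \emph{inert} if it is $\csc^2\xi=1+x^2$ times a polynomial in $x$. An inert function has zero finite part. It stays inert when it is differentiated or multiplied by a polynomial in $x$.

\section{Absence of a Two Loop Term}

On the background (\ref{background}) the scalar product of any two derivatives of $X$ is a combination of $1$, $\cos2\xi$ and $\sin2\xi$. It is therefore $\sin^2\xi$ times a polynomial in $x$. Also
\begin{equation}
\Omega=\sin^2\xi\left[p^2-\tfrac12(A^2-p^2)(x^2-1)\right].
\end{equation}
It follows that, to each order in $A^2-p^2$, a Lorentz scalar of degree $-2n$ is $\csc^{2n}\xi$ times a polynomial in $x$. \emph{Every scalar of negative degree is inert.}

A self-contraction lowers the degree of a vertex by two and multiplies it by a function of $\xi$. By (\ref{contraction}) this function is a constant, or $\csc^2\xi$, or a derivative of $\csc^2\xi$, and so is a polynomial in $x$. The constants may contain power divergences, but they contain no logarithms, since $X$ is always differentiated. Hence all diagrams (a) vanish except the classical value of the PS term. For that term
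\begin{equation}
\varphi'=\frac{2A^2x}{p^2(1+x^2)-A^2(x^2-1)}\,,
\end{equation}
which equals $x$ at $x=\pm i$ for all $A$ and $p$. Then (\ref{fp}) gives
\begin{equation}
\Delta_{(a)}=\frac{\beta}{2\pi}\fp\int_0^\pi\varphi'^2\,d\xi=-\frac{26-D}{24}\,.
\label{intercept}
\end{equation}
This is the result of Ref.~\cite{HS}.

In the diagrams (b) each vertex, together with its self-contractions, acts as a source which is static in the rotating frame. We drop total time derivatives. By time reversal and transverse rotation invariance the source then couples only to the radial displacement $\delta X^1+i\,\delta X^2=f(\xi)e^{i\tau}$, with $f$ real, through a term $\int\rho f\,d\xi$.

For a vertex of negative degree, $\rho$ is a sum of scalars of degree at most $-4$ multiplied by $\cos\xi$ or $\sin\xi$ and by polynomials in $x$. The variation of the PS term is $\beta\varphi''\,\delta\Omega/2\pi\Omega$, in which $\varphi''$ and $1/\Omega$ are both inert. In either case $\rho$ is $\csc^3\xi$ times a polynomial in $x$. Since $\rho$ is even in $\xi$, it is a finite sum
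\begin{equation}
\rho=\cos\xi\sum_{k\ge2}\rho_k\csc^{2k}\xi .
\label{source}
\end{equation}
For example, the PS term at $A=p$ gives $\rho=(2\beta/\pi p)\cos\xi\csc^4\xi$.

The product $\rho\cos\xi$ is inert, so the source does not excite the mode of zero frequency. The response satisfies $f''+f=-2\pi\alpha'\rho$. We solve this equation with the identity
\begin{equation}
(\partial_\xi^2+1)\cos\xi\csc^{2k}\xi=\cos\xi\left[2k(2k+1)\csc^{2k+2}\xi-4k(k-1)\csc^{2k}\xi\right],
\end{equation}
whose last term is absent for $k=1$. By induction every source (\ref{source}) has a response
\begin{equation}
f=f_0\cos\xi+\cos\xi\sum_{k\ge1}f_k\csc^{2k}\xi .
\label{response}
\end{equation}
This is even about both ends, as the Neumann condition requires. A diagram (b) is the integral of a source (\ref{source}) times a response (\ref{response}). The product is inert, so the diagram vanishes.

The diagram (c) is the second variation of the PS term evaluated on a response (\ref{response}). The term $f_0\cos\xi$ is a change of $A$. It drops out, because (\ref{intercept}) is independent of $A$ and the diagrams (b) vanish for all $A$. The rest of $f$, and each of its derivatives, is $\csc\xi$ times a polynomial in $x$. The coefficients in the second variation are polynomials in $x$, so the integrand is inert and (c) vanishes.

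All bulk diagrams of order $1/J$ are of type (a) or (b). There is therefore no bulk term of order $1/J$, whatever the curvature squared couplings may be. At order $1/J^2$ only the diagram (d) remains.

\section{The Three Loop Term}

In the diagram (d) we may set $A=p$. Define $e(u)=(1,-\sin u,\cos u,0,\dots)$, let a bar denote the same function of $v$, and write
\begin{equation}
\partial_uX=\tfrac p2\,(e+y),\qquad\partial_vX=\tfrac p2\,(\bar e+\bar y),\qquad W\equiv-e\cdot\bar e=2\sin^2\xi=\frac{2}{1+x^2}\,.
\end{equation}
The terms in $\varphi$ of first and second order in the fluctuation $y$ are
\begin{equation}
\varphi_1=\tfrac12(F+\bar F),\qquad\varphi_2=-\frac{y\cdot\bar y}{2W}-\varphi_1^2,\qquad F=-\frac{y\cdot\bar e}{W},\qquad\bar F=-\frac{\bar y\cdot e}{W}\,.
\end{equation}
The background has $\partial_u\partial_v\varphi=1/2W$. After an integration by parts the quadratic PS vertex is
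\begin{equation}
{\cal L}^{(2)}=\frac{2\beta}{\pi}\left[\varphi_1\Big(\frac1W-\partial_u\partial_v\Big)\varphi_1+\frac{y\cdot\bar y}{2W^2}\right].
\label{vertex}
\end{equation}
We may use the free field equation, $y=y(u)$ and $\bar y=y(v)$, and ordinary second order perturbation theory. The terms omitted in doing so collapse one line of (d) to a point. They leave a scalar of degree $-4$ times a self-contraction, which is inert.

We resolve the fluctuation as $y=y_0e+y_1\partial_ue+y_2\partial_u^2e+y_\perp$, where $y_\perp$ has $D-3$ components perpendicular to the plane of rotation. Using $\partial_vx=-\partial_ux=1/W$, we have
\begin{align}
F&=y_0+xy_1+\tfrac12(x^2-1)y_2, & \partial_vF&=(y_1+xy_2)/W,\nonumber\\
\bar F&=\bar y_0-x\bar y_1+\tfrac12(x^2-1)\bar y_2, & \partial_u\bar F&=(\bar y_1-x\bar y_2)/W .
\end{align}
In these variables every coefficient in (\ref{vertex}) is inert.

The terms of (\ref{vertex}) quadratic in $F$ are $1/W$ times a polynomial in $x$ whose coefficients depend only on $u$. They are therefore a derivative with respect to $v$. In the same way the terms quadratic in $\bar F$ are a derivative with respect to $u$. Up to further derivatives the remaining terms are
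$$\frac{\beta}{\pi W^2}\left[WF\bar F+W^2\partial_vF\,\partial_u\bar F+y\cdot\bar y\right].$$
We now expand $y\cdot\bar y$ in the basis formed by $e$, $\bar e$, the unit vector $W\partial_v(\bar e/W)$ normal to both, and the perpendicular directions:
\begin{equation}
y\cdot\bar y=-WF\bar F-W^2\,\partial_vF\,\partial_u\bar F-\frac{y_2\bar y_2}{W}+y_\perp\cdot\bar y_\perp .
\end{equation}
This gives
\begin{equation}
{\cal L}^{(2)}=\frac\beta\pi\left[\frac{y_\perp\cdot\bar y_\perp}{W^2}-\frac{y_2\bar y_2}{W^3}\right]+\partial_\tau K^\tau+\partial_\xi K^\xi ,
\label{reduced}
\end{equation}
where the $K^a$ are bilinear in $y_0,y_1,y_2$ and their derivatives, with coefficients polynomial in $x$. The two kinds of fluctuation do not mix, and we treat them in turn.

\medskip
\emph{Fluctuations in the plane of rotation.} Let $V_\parallel$ be the part of $-\int{\cal L}^{(2)}d\xi$ without $y_\perp$, and let $V_2$ be the contribution of the $y_2\bar y_2$ term. By (\ref{reduced}),
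$$V_\parallel=V_2+i[H,G],\qquad G=-\int K^\tau d\xi .$$
The component $y_2=-e\cdot y$ is the linearized Virasoro constraint, and by (\ref{contraction}) its contraction with itself is the constant $\alpha'/p^2$. Hence $\langle V_2(\tau)V_2(0)\rangle$ is proportional to $(\fp\int W^{-3}d\xi)^2=0$. The same integral shows that $V_2$ has no matrix elements between states with $H=0$. The second order shift, from which these states are omitted, thus reduces to an equal time commutator:
\begin{equation}
\Delta_\parallel=-\langle V_\parallel H^{-1}V_\parallel\rangle=\tfrac i2\,\langle[G,V_\parallel+V_2]\rangle .
\end{equation}
The commutator is the integral of a local bilinear. Its coefficients are inert, because those of $V_\parallel$ and $V_2$ are. The self-contractions of $y_0,y_1,y_2$ are polynomials in $x$ and contain no logarithms. Therefore $\Delta_\parallel=0$.

We must also check that there is no counterterm containing $\varphi$. Such a term is found by inserting the weight $\varphi(\xi)$ in one of the two vertices and taking the coefficient of the ultraviolet logarithm. The first and second terms in the decomposition of the weighted vertex, $y_2\bar y_2$ and $\partial_\tau K^\tau$, give no logarithm by the argument just made. The third becomes $\varphi'K^\xi$, with $\varphi'=x$. The coefficient of a logarithm is local, and it contains the inert coefficients of the other vertex, so its finite part is zero. The fluctuations in the plane contribute nothing.

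\medskip
\emph{Fluctuations perpendicular to the plane.} For each perpendicular coordinate put $z=X^\perp/\sqrt{2\pi\alpha'}$. Equations (\ref{action}) and (\ref{reduced}) give
\begin{equation}
{\cal L}_\perp=\left(\tfrac12+\Phi\right)(\dot z^2-z'^2),\qquad\Phi=\frac{\lambda}{2\sin^4\xi},\qquad\lambda=\frac{\alpha'\beta}{p^2}=\frac{\beta}{4J}\,.
\end{equation}
Differentiating $\ln(2\sin\xi)=-\sum_{k\ge1}\cos(2k\xi)/k$ twice, and using $(\csc^2\xi)''=6\csc^4\xi-4\csc^2\xi$, we find
\begin{equation}
\Phi=\sum_{k\ge1}\Phi_k\cos2k\xi,\qquad\Phi_k=\tfrac43\lambda\,k(k^2-1).
\label{Phik}
\end{equation}
With $z=\sum_n(\pi n)^{-1/2}(a_ne^{-in\tau}+a_n^\dagger e^{in\tau})\cos n\xi$, the interaction contains the terms
\begin{equation}
V_\perp=\frac12\sum_{m-n\ \rm even}\sqrt{mn}\;\Phi_{|m-n|/2}\,a_m^\dagger a_n^\dagger-\sum_nn\Phi_n\,a_n^\dagger a_n+\dots ,
\label{Vperp}
\end{equation}
where $\Phi_0=0$.

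The second term of (\ref{Vperp}) provides a check. It leaves the mode $n=1$ unshifted, as rotation invariance requires, and it shifts the mode $n=2$ by $-(26-D)/3J$. Hellerman and Swanson's formula for rotation in two planes~\cite{HS} contains the term
$$\frac{26-D}{24}\,\frac{3J_1+4J_2}{\sqrt{J_1(J_1+8J_2)}}\,,$$
whose derivative with respect to $J_2$ at $J_2=0$ has the same value.

The first term of (\ref{Vperp}) creates pairs with $\{m,n\}=\{s+k,s-k\}$ and energy $2s$. It gives
\begin{equation}
\Delta_\perp=-\frac12\sum_{m-n\ \rm even}\frac{mn}{m+n}\,\Phi^2_{|m-n|/2}=-\frac12\sum_{k\ge1}\Phi_k^2\sum_{s>k}\Big(s-\frac{k^2}{s}\Big).
\end{equation}
With a smooth frequency cutoff $\Lambda$,
\begin{equation}
\sum_{s>k}\Big(s-\frac{k^2}{s}\Big)=a\Lambda^2-\frac1{12}-k^2\,(\ln\Lambda+b-h_k),\qquad h_k\equiv\sum_{s=1}^k\frac1s-\frac1{2k}\,,
\end{equation}
where $a$ and $b$ are constants which depend on the shape of the cutoff. The terms containing $a$, $1/12$ and $b$ are multiples of $\int\Phi^2d\xi$ and $\int\Phi'^2d\xi$, whose finite parts vanish. Since $\int\Phi'^2d\xi=2\pi\sum k^2\Phi_k^2$, we are left with
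\begin{equation}
\Delta_\perp=-\frac12\sum_{k\ge1}k^2\Phi_k^2\,h_k+\frac{\ln\Lambda}{4\pi}\int_0^\pi\Phi'^2\,d\xi .
\label{bare}
\end{equation}

The function $\Phi$ is $\alpha'\beta R/4$, where $R$ is the curvature of the induced metric. The logarithm thus renormalizes a term of the type $(\nabla R)^2$, of degree $-4$. The cutoff $\Lambda$ is a frequency conjugate to $\tau$, and Weyl invariance allows the counterterm to depend on it only through the proper frequency $\Lambda e^{-\varphi}$. The counterterm is therefore
$$-\frac1{4\pi}\int\Phi'^2\ln\frac{\Lambda e^{-\varphi}}{M}\,d\xi ,$$
where $M$ is a mass set by the flux tube. Adding it to (\ref{bare}) gives
\begin{equation}
\Delta_\perp=-\frac12\sum_{k\ge1}k^2\Phi_k^2\,h_k+\frac1{4\pi}\int_0^\pi\Phi'^2\ln(Mp\sin\xi)\,d\xi .
\label{renormalized}
\end{equation}
The density $\Phi'^2$ is ambiguous by the derivative of an inert function. An integration by parts shows that this does not change the finite part of (\ref{renormalized}). The term with $\ln Mp$ is inert, so the result depends neither on $M$ nor on $\ln J$.

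At large $k$ the expansion of $h_k-\ln k$ contains only even powers of $k$. The sum in (\ref{renormalized}), smoothed at $k\sim1/\epsilon$, therefore diverges only as odd powers of $\epsilon$, some of them multiplied by $\ln\epsilon$. These logarithms combine with those from the integral into $\ln(Mp\epsilon^2)$. This is independent of $J$ for $\epsilon\propto J^{-1/4}$, as it must be if the divergences are to be absorbed in the boundary terms. It checks the sign and size of the counterterm.

The summand has no $1/k$ term, so the finite part of the sum is independent of the cutoff function. We read it off from
\begin{equation}
\sum_{k\ge1}h_ke^{-kt}=-\frac12\coth\frac t2\,\ln(1-e^{-t})=\frac t4\coth\frac t2-\frac12\coth\frac t2\,\ln\Big(2\sinh\frac t2\Big).
\end{equation}
The last term contains only odd powers of $t$, with or without $\ln t$. The term before it is $\frac12\sum_jB_{2j}t^{2j}/(2j)!$, where the $B_{2j}$ are the Bernoulli numbers. Hence $\fp\sum_kk^{2j}h_k=B_{2j}/2$. (Such sums are values of the Dirichlet series studied in Ref.~\cite{harmonic}.) With (\ref{Phik}), $B_4=B_8=-1/30$ and $B_6=1/42$, we obtain
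\begin{equation}
-\frac12\fp\sum_{k\ge1}k^2\Phi_k^2h_k=-\frac49\lambda^2\,(B_8-2B_6+B_4)=\frac{16}{315}\,\lambda^2 .
\label{sum}
\end{equation}

For the integral we write $\Phi'^2=4\lambda^2x^2(1+x^2)^4=-4\lambda^2\,\partial_\xi P(x)$, with $P(x)=\int_0^xt^2(1+t^2)^3dt$. The end point terms in an integration by parts are odd in $\epsilon$. Then (\ref{fp}) gives
\begin{equation}
\frac1{4\pi}\fp\int_0^\pi\Phi'^2\ln\sin\xi\,d\xi=\frac{\lambda^2}{\pi}\fp\int_0^\pi xP(x)\,d\xi=\lambda^2\int_0^1t^2(1-t^2)^3dt=\frac{16}{315}\,\lambda^2 .
\label{integral}
\end{equation}

We add (\ref{sum}) and (\ref{integral}), multiply by the number $D-3$ of perpendicular coordinates, and put $\lambda=(26-D)/48J$. The result is
\begin{equation}
\Delta_{(d)}=(D-3)\,\frac{32}{315}\,\lambda^2=\frac{(D-3)(26-D)^2}{22680\,J^2}\,.
\label{threeloop}
\end{equation}

\section{Regge Trajectories through Three Loops}

It remains to include the boundary vertices. We work through order $J^{-1}$ for massive quarks and through order $J^{-2}$ for massless quarks. To these orders a diagram with one boundary vertex has at most one contraction, which is either a self-contraction or a line to a PS source. It contains no logarithm, since (\ref{response}) has a Laurent expansion at the ends. These diagrams therefore add up to $\sum_kc_kJ^{(3-2k)/4}$, which defines the renormalized couplings $c_k$.

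The only other diagrams at these orders are trees with two boundary vertices and no bulk vertex. We obtain them from the classical Lagrangian $L(\omega)$ of a string rotating with angular velocity $\omega$, in the manner of Refs.~\cite{BS,CDHMZ}. Put $X^0=p\tau$, $X^1+iX^2=r(\theta)e^{i\omega X^0}$ and $\theta=\omega p\,\xi+{\rm const}$. The action per unit of $X^0$ is
\begin{equation}
L=\frac{\omega}{4\pi\alpha'}\int_{\theta_1}^{\pi-\theta_2}\left[r^2-(\partial_\theta r)^2-\omega^{-2}\right]d\theta+\omega\sum_{i=1}^2\ell_i(r_i),\qquad\ell_i(r)=\sum_kg_{ik}\,r^{3/2-k},
\end{equation}
where the $r_i$ are the radii of the ends and the $g_{ik}$ are the boundary couplings.

The stationary conditions for $r$ and for the length of the interval give $r=\omega^{-1}\cos\theta$ and $\sin\theta_i=2\pi\alpha'\omega\,d\ell_i/dr_i$. The angles $\theta_i$ are thus of first order in the $g_{ik}$. They enter $L$ as $\theta_i^3$ and $g_{ik}\theta_i^2$, so $L$ has no term of second order:
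\begin{equation}
L=-\frac1{4\alpha'\omega}+L_b(\omega)+O(g^3),\qquad L_b=\sum_kb_k\,\omega^{k-1/2},\qquad b_k=g_{1k}+g_{2k}.
\end{equation}
Eliminating $\omega$ from $J=dL/d\omega$ and $E=\omega J-L$ gives
$$\alpha'E^2=J-\frac{L_b}{\omega}+\alpha'\left[L_b^2-\omega^2\Big(\frac{dL_b}{d\omega}\Big)^2\right]+O(g^3),$$
evaluated at $\omega=(4\alpha'J)^{-1/2}$. The linear terms are the $c_kJ^{(3-2k)/4}$, and the quadratic terms are
\begin{equation}
\frac1{4J}\sum_{j,k}\left[1-(j-\tfrac12)(k-\tfrac12)\right]c_jc_k\,J^{(3-j-k)/2}.
\label{quadratic}
\end{equation}

We now combine (\ref{shell}), (\ref{intercept}), (\ref{threeloop}) and (\ref{quadratic}). For massive quarks,
\begin{equation}
\frac{E^2}{2\pi\sigma}=J+c_1J^{1/4}-1+c_2J^{-1/4}+\frac3{16}c_1^2J^{-1/2}+c_3J^{-3/4}+\frac{c_1c_2}{8J}+O(J^{-5/4}).
\label{massive}
\end{equation}
The first five terms agree with (\ref{known}). The $1/J$ term is fixed by the terms which precede it, in every dimension. For massless quarks,
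\begin{align}
\frac{E^2}{2\pi\sigma}={}&J-1+\sum_{k=2}^5c_kJ^{(3-2k)/4}-\frac5{16}\,c_2^2J^{-3/2}\nonumber\\
&+\left[\frac{(D-3)(26-D)^2}{22680}-\frac{11}{8}\,c_2c_3\right]\frac1{J^2}+O(J^{-9/4}\ln J).
\label{massless}
\end{align}
The logarithm in the remainder allows for the loop formed by a boundary vertex and a PS vertex.

The couplings separate completely in the quantum Lagrangian $L=\omega J-E$, with $\omega=dE/dJ$. Equation (\ref{massless}) is equivalent to
\begin{equation}
L(\omega)=-\frac{\pi\sigma}{2\omega}+\omega-\frac{(D-3)(26-D)^2}{5670\,\pi^2\sigma^2}\,\omega^5+\sum_{k=2}^5b_k\,\omega^{k-1/2}+O(\omega^{11/2}\ln\omega),
\label{Lomega}
\end{equation}
where the $b_k$ are now renormalized couplings. Every integer power of $\omega$ shown in (\ref{Lomega}) has a coefficient fixed by $\sigma$ and $D$, and the powers $\omega^0$, $\omega^2$, $\omega^3$ and $\omega^4$ are absent.

In four dimensions the part of the trajectory which is independent of the end couplings is
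\begin{equation}
J=\frac{E^2}{2\pi\sigma}+1-\frac{121}{5670}\left(\frac{2\pi\sigma}{E^2}\right)^2 .
\end{equation}
In 26 dimensions the last term is absent, and we recover the linear trajectory of the critical string. It is also absent in three dimensions, where no direction is perpendicular to the plane of rotation.

\section{Summary and Conclusions}

\begin{enumerate}
\item We have extended the leading Regge trajectory of the open effective string from one loop to three loops. Every bulk diagram but one vanishes, apart from the known contribution to the intercept. The exception is a loop of perpendicular fluctuations between two PS vertices, which gives (\ref{threeloop}). Even when all the end couplings are tuned to zero, the trajectory is therefore not exactly linear unless $D=3$ or $D=26$. The leading departure from linearity is the same for every confining theory which satisfies our assumptions.
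\item The higher curvature couplings of the flux tube do not appear in (\ref{massive}) or (\ref{massless}), except through the renormalization of the end couplings. The first diagram containing one of them which our argument does not eliminate is the loop joining a PS vertex to a curvature squared vertex. It is of order $1/J^3$, and we have not evaluated it.
\item The expansion is asymptotic, and the three loop term is numerically small. For massive quarks there are further terms containing $c_1$ between the orders $1/J$ and $1/J^2$ inclusive, which we have not calculated. A comparison with observed mesons would require these terms, as well as the effects of quark spin and string breaking.
\end{enumerate}

\end{document}
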